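# Sharp asymptotics for the number of real eigenvalues in Ginibre's ensemble of real random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann and Kanzieper (2007) gave an exact formula for the probability $p_{n,k}$ that an $n\times n$ real Gaussian matrix has exactly $k$ real eigenvalues, and asked for its large-$n$ behaviour. We determine $p_{n,k}$ up to a factor $1+o(1)$, uniformly over all $k$. The result holds for both parities of $n$ and for the elliptic ensemble with any fixed asymmetry. It consists of two formulae with overlapping ranges, one built from polylogarithms and the other from Jacobi theta functions. Among its consequences are a closed form of the rate function for $k\propto n$ and the constant in the probability of finding no real eigenvalue.

## 1. Introduction

### 1.1. Motivation

The Pfaffian integration theorem of Akemann and Kanzieper (2007) expresses $p_{n,k}$ through zonal polynomials. That formula is exact, but its authors could extract asymptotics from it only for $k=n-2$. They listed the regimes of bounded $k$, bounded $n-k$ and $k\sim\sqrt n$ as open problems.

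Later work, reviewed in Section 2, found the leading order of $\log p_{n,k}$ in several separate windows. Here we find $p_{n,k}$ itself, for every $k$.

### 1.2. Main results

Let $G$ be an $n\times n$ matrix with independent $\mathsf N(0,1)$ entries. Fix $\tau\in(-1,1)$ and put

$$\mathcal H=\tfrac12\sqrt{1+\tau}\,(G+G^T)+\tfrac12\sqrt{1-\tau}\,(G-G^T).$$

Ginibre's Orthogonal Ensemble (GinOE) is the case $\tau=0$. Let $\mathcal N$ be the number of real eigenvalues of $\mathcal H$, and let $p_{n,k}=\mathrm{Prob}(\mathcal N=k)$. Throughout,

$$k=n-2\ell,\qquad N=n-\tfrac12,\qquad s=\frac{1-\tau}{1+\tau}.$$

The sign $\sim$ means that the ratio tends to $1$ as $n\to\infty$. Constants may depend on $\tau$. The value $p_{n,n}=(1+s)^{-n(n-1)/4}$ is known exactly (Edelman 1997, Forrester and Nagao 2008).

**(I) Few Real Eigenvalues.** Define

$$S(u)=-\sqrt{\frac N{2\pi s}}\left[\mathrm{Li}_{3/2}(1-e^u)-\frac{\mathrm{Li}_{5/2}(1-e^u)}{8sN}\right]+B(u),$$

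$$B(u)=\frac u4+\frac1{2\pi^2}\int_0^\infty p\left(\int_0^\infty\log\big(1+(e^u-1)e^{-y^2}\big)\cos(py)\,dy\right)^2dp .$$

*If $1\le k=o(n^{2/3})$ and $u$ is the smallest solution of $S'(u)=k/2$, then*

$$p_{n,k}\sim\frac{k^{k+1/2}e^{-k}}{k!}\;\frac{e^{S(u)-ku/2}}{\sqrt{S''(u)}}.\tag{1.1}$$

*For fixed $k\ge0$,*

$$p_{n,k}\sim 2e^{B_0}\,\frac{(2n/s)^{k/2}}{k!}\exp\left(-\zeta(3/2)\sqrt{\frac n{2\pi s}}\right),\tag{1.2}$$

*where*

$$B_0=\frac1{4\pi}\sum_{j\ge1}\frac1j\left(\sum_{i=1}^{j-1}\frac1{\sqrt{i(j-i)}}-\pi\right).$$

This is proved in Section 5.3.

**(II) Many Real Eigenvalues.** Let $\vartheta_1,\dots,\vartheta_4$ be Jacobi's theta functions with nome $q=e^{-h}$, so that $\vartheta_1(u)=2\sum_{j\ge0}(-1)^jq^{(j+1/2)^2}\sin(2j+1)u$. Put $\chi(\gamma)=\log(-i\vartheta_1(i\gamma))$. For $0<\ell<N/2$, the equations

$$\chi'(\gamma)=\frac2{1-\tau},\qquad \chi'(\gamma)+\frac{\chi'''(\gamma)}{2\chi''(\gamma)}=\frac{2\ell}N\tag{1.3}$$

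have exactly one solution $(h,\gamma)$ with $0<\gamma<h/2$. With the derivatives of $\chi$ taken at $\gamma$, set

$$\mathcal F=2N\ell\gamma-\ell^2h+\frac{N^2}4\log\frac{2\chi'\,\vartheta_1'(0)}{|\chi''|\,|\vartheta_1(2i\gamma)|},\tag{1.4}$$

$$\Theta=\prod_{j=2}^4\frac{\vartheta_j''(0)}{\vartheta_j(0)},\qquad c_\ell=\frac{e^{3\ell^2/4}}{(2\pi)^{\ell/2}\,\ell^{\ell^2/2}}\prod_{j=0}^{\ell-1}j!\,.$$

*If $k/n^{3/5}\to\infty$ and $\ell\ge1$, then*

$$p_{n,k}\sim p_{n,n}\,c_\ell\,e^{\mathcal F}\left(\frac2{\vartheta_1'(0)}\right)^{1/3}\left(\frac{\ell\,|\chi''|^3}{N\chi'''\sqrt\Theta}\right)^{1/12}\left(1-\frac{(1-\tau)\ell}N\right)^{1/16}.\tag{1.5}$$

This is proved in Sections 4 and 5.4.

Statements (I) and (II) hold along every sequence $k=k(n)$ in their ranges, and the ranges overlap. *Using (I) for $k\le n^{5/8}$ and (II) above that value therefore gives $p_{n,k}$ with a relative error that tends to zero uniformly in $k$.*

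**(III) The Right Tail in Three Regimes.** If $\sqrt n\ll k\ll n$, then

$$\log p_{n,k}\sim-\frac{\pi^2s}{48}\,\frac{k^3}n.\tag{1.6}$$

If $k/n\to\alpha\in(0,1)$, then

$$-\frac{\log p_{n,k}}{n^2}\to\frac{(1-\alpha)^2h}4-(1-\alpha)\gamma+\frac14\log\frac{s\,|\chi''|\,|\vartheta_1(2i\gamma)|}{2\vartheta_1'(0)},\tag{1.7}$$

where $(h,\gamma)$ solves (1.3) with $2\ell/N$ replaced by $1-\alpha$. If $\ell$ is fixed, then

$$\frac{p_{n,n-2\ell}}{p_{n,n}}\sim\frac{\prod_{j<\ell}j!}{(2\pi)^{\ell/2}}\left(\frac{3-\tau}{1+\tau}\right)^{N\ell}\left(\frac{32(1-\tau)^3N}{(1+\tau)^2(3-\tau)^2}\right)^{-\ell^2/2}.\tag{1.8}$$

For $\tau=0$ and $\ell=1$, this is the formula $3^{n+1/2}/(8\sqrt{\pi n})$ of Akemann and Kanzieper.

### 1.3. A guide through the paper

Section 2 compares these statements with the literature. Section 3 writes the generating function of $\mathcal N$ as an average over the Laguerre Unitary Ensemble (LUE).

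Section 4 converts this average into a gas of $\ell$ particles on a line, one for each complex pair, and proves (II) for $k\ge n/\log^3n$. Section 5 analyses the LUE average directly and covers $k\le n/\log^2n$. Section 6 lists open problems.

## 2. Comparison with earlier results

Most of the following results were proved for even $n$ and $\tau\ge0$.

- **Small $k$.** Kanzieper, Poplavskyi, Timm, Tribe and Zaboronski (2016) found the leading term of $\log p_{n,k}$ for $k=o(\sqrt n/\log n)$. Byun, Molag and Simm (2025) extended it to $\tau>0$. The former authors also observed numerically that the constant term of $\log p_{n,0}$ is close to the one in the gap expansion of Derrida and Zeitak (1996); see also Forrester (2015). Equation (1.2) gives this term as $\log2+B_0\approx0.0626$.

- **$k$ of order $\sqrt n$.** Forrester (2023) proved a local central limit theorem. Byun, Jalowy, Lee and Schehr (2025) found the leading term of $\log p_{n,k}$ for $k\sim x\sqrt n$. They obtained the cubic law (1.6) heuristically, by letting $x\to\infty$.

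- **$k$ of order $n$.** For $\tau=0$, García del Molino, Pakdaman, Touboul and Wainrib (2016) identified the limit in (1.7) with the minimum of a two-dimensional constrained energy. Both Byun *et al* (2025) and Forrester (2025) note that no closed form of this minimum was available. Forrester evaluated the analogous energy for the spherical ensemble.

- **Bounded $n-k$.** Akemann, Byun and Lee (2025) found $\log p_{n,n-2\ell}$ up to $O(1)$, and a full expansion for $\ell=1$. Equation (1.8) supplies the constant for every $\ell$.

We also borrow several methods. For even $n$, Proposition 3.1 is a rewriting of determinant formulae of Kanzieper *et al* (2016) and Byun, Molag and Simm (2025). The use of real zeros and a local limit theorem follows Forrester (2023).

Section 4 uses loop equations (Johansson 1998) and transport to the Gaussian Unitary Ensemble (Shcherbina 2014, Bekerman, Figalli and Guionnet 2015). The pair interaction met there, and its elliptic uniformisation, occur in Kazakov, Kostov and Nekrasov (1999). The prefactor in (1.5) has the form of a genus-one free energy (Akemann 1996).

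Section 5.1 is a Szegő theorem of the type proved by Basor, Chen and Widom (2001) and Charlier and Gharakhloo (2021), here for symbols that grow with $n$.

## 3. The generating function as a Laguerre average

Put $m=\lfloor n/2\rfloor$ and $a=N-2m$. Thus $a=-\frac12$ for even $n$ and $a=\frac12$ for odd $n$. Let $\mathbb E_L$ denote the average over $x_1,\dots,x_m>0$ with density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_jx_j^ae^{-x_j}$.

**Proposition 3.1.** *There are $\lambda_1,\dots,\lambda_m\in(0,1)$ such that*

$$z^{-a/2-1/4}\,\mathbb E\,z^{\mathcal N/2}=\mathbb E_L\prod_{j=1}^m\big(1+(z-1)e^{-sx_j}\big)=\prod_{j=1}^m(1-\lambda_j+z\lambda_j).\tag{3.1}$$

**Proof.** We start from the Pfaffian form of the eigenvalue density of Lehmann and Sommers (1991); see Sinclair (2007) and Forrester and Nagao (2008). Define

$$\langle f,g\rangle_{\mathbb R}=\iint \mathrm{sgn}(y-x)f(x)g(y)e^{-(x^2+y^2)/2}\,dx\,dy,$$

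$$\langle f,g\rangle_{\mathbb C}=2i\int_{\mathrm{Im}\,w>0}e^{-\mathrm{Re}\,w^2}\,\mathrm{erfc}\Big(\sqrt{\tfrac2{1-\tau}}\,\mathrm{Im}\,w\Big)\big[f(w)g(\bar w)-f(\bar w)g(w)\big]d^2w .$$

For any monic polynomials $q_j$ of degree $j$, the average $\mathbb Ez^{\mathcal N/2}$ is a constant times $\mathrm{pf}\,[z\langle q_i,q_j\rangle_{\mathbb R}+\langle q_i,q_j\rangle_{\mathbb C}]_{0\le i,j<n}$. For odd $n$ the matrix is bordered by the column $\sqrt z\int q_ie^{-x^2/2}dx$.

We choose the Hermite polynomials generated by $e^{\alpha x-\alpha^2/2}$. Take $f=e^{\alpha x-\alpha^2/2}$, $g=e^{\beta x-\beta^2/2}$ and $d=\beta-\alpha$. Then

$$\langle f,g\rangle_{\mathbb R}=2\pi\,\mathrm{erf}(d/2),\qquad \langle f,g\rangle_{\mathbb C}=4\sqrt\pi\,e^{-d^2/4}\int_0^\infty e^{y^2}\mathrm{erfc}\Big(\sqrt{\tfrac2{1-\tau}}\,y\Big)\sin(yd)\,dy .$$

Differentiating in $d$ and integrating by parts in $y$ shows that their sum is $2\pi\,\mathrm{erf}(d\sqrt{1+s}/2)$. Hence

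$$z\langle f,g\rangle_{\mathbb R}+\langle f,g\rangle_{\mathbb C}=2\int_{\mathbb R}\frac{\sin\xi d}\xi\Big[e^{-\xi^2/(1+s)}+(z-1)e^{-\xi^2}\Big]d\xi .$$

Entries whose indices have equal parity vanish. The entry $(2i,2j+1)$ is $2(-1)^{i+j}$ times the moment of order $2i+2j$ of the bracket. For odd $n$, the border vanishes except at index $0$, which it therefore deletes.

In both cases, the substitution $x=\xi^2/(1+s)$ turns the Pfaffian into the $m\times m$ Hankel determinant of the weight $x^ae^{-x}(1+(z-1)e^{-sx})$. Normalising at $z=1$ gives the first equality in (3.1).

The $\lambda_j$ are the eigenvalues of multiplication by $e^{-sx}$, compressed to the polynomials of degree less than $m$ in $L^2(x^ae^{-x}dx)$. ■

## 4. Many real eigenvalues: a gas of complex pairs on a line

### 4.1. Reduction to an $\ell$-fold integral

Put $b=1/(2s)$ and

$$w(v)=\Big(\frac{b+1+v}{b+v}\Big)^{m+a}\Big(\frac{b+1-v}{b-v}\Big)^m .$$

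Then $w(iy)=e^{NU(y)+ia\omega(y)}$, where

$$U(y)=\frac12\log\frac{y^2+(b+1)^2}{y^2+b^2},\qquad\omega(y)=\arctan\frac y{b+1}-\arctan\frac yb .$$

Define

$$Z_\ell=\frac1{\ell!}\int_{[-n,n]^\ell}\prod_{i<j}\frac{(y_i-y_j)^2}{1+(y_i-y_j)^2}\prod_jw(iy_j)\frac{dy_j}{2\pi},\tag{4.1}$$

and let $\bar Z_\ell$ be the same integral with $|w|$ in place of $w$.

**Lemma 4.1.** *The sequence $\bar Z_j$ is log-concave, and*

$$\big|p_{n,k}/p_{n,n}-Z_\ell\big|\le\sum_{j=1}^\ell(Cn^3)^j\bar Z_{\ell-j}.$$

**Proof.** Identify $L^2(\mathbb R_+)$ with the Hardy space $H^2$ of the left half-plane through $\hat g(v)=\int_0^\infty g(x)e^{vx}dx$. Let $(\mathcal Ag)(y)=\hat g(iy-\frac12)$. This is a contraction into $L^2(dy/2\pi)$, and $\mathcal A^*$ is the projection onto $H^2$ followed by $v\mapsto v-\frac12$. Set

$$\rho=\mathcal A^*w\mathcal A,\qquad\rho_n=\mathcal A^*w1_{[-n,n]}\mathcal A .$$

The kernel of $\mathcal A\mathcal A^*$ is $1/(1-i(y-y'))$. Cauchy's determinant therefore gives $\mathrm{tr}\wedge^j\rho_n=Z_j$ and $\|\wedge^j\rho_n\|_1\le\bar Z_j$. The $\bar Z_j$ are the elementary symmetric functions of a positive operator, so they are log-concave.

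*An invariant subspace.* Let $V$ consist of the functions $e^{-(b+1/2)x}$ times a polynomial of degree less than $m$. For $g\in V$, the function $w(v)\hat g(v-\frac12)$ is analytic in $\mathrm{Re}\,v>-b$, apart from a pole of order at most $m$ at $b$. Its polar part there is $\widehat{\rho g}(v+\frac12)$. Thus $\rho V\subset V$.

By Proposition 3.1, the numbers $\kappa=1/\lambda_j$ are those for which some nonzero polynomial $p$ of degree less than $m$ satisfies

$$\int_0^\infty p(x)x^{a+i}\big(e^{-2bx}-\kappa e^{-(2b+1)x}\big)dx=0\qquad(0\le i<m).$$

The Laplace transform of $x^ap$ is $u^{-m-a}\tilde p(u)$, and $p\mapsto\tilde p$ is a bijection of polynomials of degree less than $m$. Put $\hat g(v+\frac12)=\tilde p(v+b+1)/(b-v)^m$. The conditions then say that $w(v)\hat g(v-\frac12)-\kappa\hat g(v+\frac12)$ is regular at $b$, that is, $\rho g=\kappa g$.

So $F=P_V(\rho-1)$ has the nonzero eigenvalues $1/\lambda_j-1$. By (3.1), $\mathrm{tr}\wedge^\ell F=p_{n,k}/p_{n,n}$.

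*The remainder.* We have $V^\perp=IH^2$, with the inner function $I(v)=\big(\frac{b+1/2+v}{b+1/2-v}\big)^m$. Since $\overline{w(iy)}=w(-iy)$, direct substitution gives

$$\rho^*(I\hat g)(v)=I(v)\Big(\frac{b+3/2-v}{b+1/2-v}\Big)^a\hat g(v-1).$$

Hence $\|(1-P_V)\rho\|\le C$. Also $|w(iy)|\le C$ for $|y|\ge n$. So $E=F-\rho_n$ has norm at most $C$.

Let $\sigma_j$ be the $j$th largest eigenvalue of $\mathcal A\mathcal A^*$ restricted to $[-n,n]$. Cauchy's determinant gives $\sigma_j^j\le n^j(1+1/4n^2)^{-j(j-1)/2}$. As $F$ has rank at most $m$, the singular value of $E$ with index $m+j$ is at most $e^{Cn}\sigma_j$. Therefore $\|E\|_1\le Cn^3$.

Finally, insert the singular value decompositions of $\rho_n$ and $E$ into $\wedge^\ell(\rho_n+E)$. The terms with $j$ factors from $E$ contribute at most $\|E\|_1^j\bar Z_{\ell-j}$ to the trace. ■

### 4.2. The equilibrium measure

In the rest of Section 4, $z$ is a point of the upper half-plane. We identify $y\in\mathbb R$ with $y+i/2$ and put

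$$\mathsf g(z,z')=\log\Big|\frac{z-\bar z'}{z-z'}\Big|,\qquad z_0=i(b+\tfrac12).$$

Then $U=\mathsf g(\cdot,z_0)$, and the integrand of $\bar Z_\ell$ is $\exp\big(N\sum_jU(y_j)-\sum_{i\ne j}\mathsf g(y_i,y_j)\big)$.

The classical map $z(u)=-\vartheta_1'(u)/2\vartheta_1(u)$ sends the cylinder $\{0<\mathrm{Im}\,u<h/2\}/\pi\mathbb Z$ conformally onto the half-plane minus a slit $[-L,L]$. On the slit,

$$z(u+ih/2)=\tfrac i2+y(u),\qquad y(u)=-\vartheta_4'(u)/2\vartheta_4(u).$$

The function $P=2z'(u)$ is Weierstrass's $\wp$ plus a constant. It increases from $-\infty$ to $+\infty$ along the boundary of the rectangle with vertices $0,\ ih/2,\ (\pi+ih)/2,\ \pi/2$, and it is not real inside. It is negative on the upper bank of the slit and positive on the lower bank. Moreover

$$z(i\gamma)=\tfrac i2\chi',\qquad P(i\gamma)=\chi''<0,\qquad iP'(i\gamma)=\chi'''>0 .$$

The first equation in (1.3) thus says $z(i\gamma)=z_0$, and it determines $\gamma$ from $h$.

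**Lemma 4.2.** *Equations (1.3) have a unique solution. The maximum of $N\int U\,d\mu-\iint\mathsf g\,d\mu\,d\mu$ over positive measures of mass $\ell$ on the line is $\mathcal F$, and the maximiser $\mu$ has support $[-L,L]$. The potential $\Phi=NU-2\int\mathsf g(\cdot,y)\,d\mu(y)$ equals*

$$t=2N\gamma-2\ell h=\partial\mathcal F/\partial\ell$$

*on the support, and it decreases strictly in $|y|$ outside.*

**Proof.** Given a solution of (1.3), put

$$\Omega=N\log\frac{\vartheta_1(u+i\gamma)}{\vartheta_1(u-i\gamma)}+4i\ell u,\qquad\Phi=\mathrm{Re}\,\Omega .$$

Then $\Phi$ vanishes on $\mathbb R$, equals $t$ on the slit, and has the singularity of $N\mathsf g(\cdot,z_0)$. Its flux out of the slit is $4\pi\ell$. So it has the stated form, with a signed measure $\mu$ of mass $\ell$.

Comparing poles gives $\Omega'(u)=\Omega'(0)-NP'(i\gamma)/(P-\chi'')$, where $\Omega'(0)=4i\ell-2iN\chi'$. The second equation in (1.3) says that $\Omega'$ vanishes where $P$ does. Thus

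$$\frac{d\Omega}{dz}=\frac{-i\varkappa}{P-\chi''},\qquad\varkappa=\frac{2N\chi'''}{|\chi''|}.$$

The density of $\mu$ is the jump of $\partial_{\mathrm{Im}\,z}\Phi$ divided by $4\pi$:

$$\varrho(y)=\frac\varkappa{4\pi}\left(\frac1{P_{\rm upper}-\chi''}-\frac1{P_{\rm lower}-\chi''}\right).\tag{4.2}$$

This is positive because $\chi''<P_{\rm upper}<0<P_{\rm lower}$.

Next, $\partial_{\mathrm{Re}\,z}\Phi=\varkappa\,\mathrm{Im}\,(P-\chi'')^{-1}$ has no zero in the slit right quadrant. It is negative near $z_0$, hence negative throughout. So $\mu$ satisfies the Euler–Lagrange conditions. It is the unique maximiser, since $\mathsf g$ is positive definite.

The maximum equals $\frac12(\ell t+N\int U\,d\mu)$. We compute $2\int U\,d\mu$ as the limit of $N\mathsf g(z,z_0)-\Phi(z)$ at $z_0$, and obtain (1.4).

The measure $\mu$ determines $L$, and $L$ determines the modulus $h$. This proves uniqueness. Existence follows by continuity from the two limits below. ■

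*The limit $h\to\infty$.* The $q$-series give $\coth\gamma\to2b+1$ and

$$y(u)=-2q\sin2u+O(q^2),\qquad L\sim2q,\qquad \ell/N\sim16q^2\sinh^3\!\gamma\cosh\gamma\sim|U''(0)|\,q^2 .\tag{4.3}$$

*The limit $h\to0$.* By Jacobi's imaginary transformation, up to errors $O(e^{-c/h})$,

$$\chi(\gamma)=\frac{\gamma^2}h+\log\sin\frac{\pi\gamma}h+\mathrm{const},\qquad y(u)=\frac uh-\frac\pi{2h}\tanh\frac{\pi u}h .\tag{4.4}$$

The second formula holds for $|\mathrm{Re}\,u|\le3\pi/4$ and $|\mathrm{Im}\,u|\le h/4$. Put

$$\phi=\pi(1-2\gamma/h),\qquad \mathsf A=1+s\phi/\pi,\qquad\mathsf D=1+s(\phi-\sin\phi)/\pi .$$

With relative errors of the same kind, (1.3) becomes

$$h=\frac{\pi s}{\mathsf A}\tan\frac\phi2,\qquad1+s\Big(1-\frac{2\ell}N\Big)=\frac{\mathsf A^2}{\mathsf D},\qquad t=\frac{2Ns}{\mathsf D}\sin^2\frac\phi2 .\tag{4.5}$$

In particular,

$$1-\frac{2\ell}N\sim\frac{4h}{\pi^2s},\qquad t\sim\frac{2Nh^2}{\pi^2s},\qquad L\sim\frac\pi{2h},\qquad\frac{\mathcal F}{N^2}\to\frac14\log(1+s).\tag{4.6}$$

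### 4.3. Quadratic perturbations of the GUE

For measures of total mass zero, write $Q_0(\nu)=-\iint\log|x-x'|\,d\nu\,d\nu$. Let $Q$ be a positive form on such measures on an interval, whose kernel differs from that of $Q_0$ by a smooth function.

We write $\langle\cdot\rangle_Q$ for the Gaussian average with weight $e^{-Q(\nu)}$. Precisely, $\langle\nu(f)\nu(g)\rangle_Q=\mathfrak m_f(g)$, where $\mathfrak m_f$ has mass zero and its $Q$-potential on the interval is $f/2$ plus a constant. The Fredholm determinant $\det(Q/Q_0)$ satisfies

$$d\log\det(Q/Q_0)^{-1/2}=-\langle dQ(\nu)\rangle_Q .\tag{4.7}$$

Let $\sigma$ be the semicircle law on $[-2,2]$. Let $\xi_1,\dots,\xi_\ell$ have the GUE density, proportional to $\prod_{i<j}(\xi_i-\xi_j)^2e^{-\ell\sum\xi_j^2/2}$, and put $\nu=\sum\delta_{\xi_j}-\ell\sigma$. Write $J=[-2-\delta,2+\delta]$ and $J'=[-2-2\delta,2+2\delta]$, where $\delta\le1$.

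**Lemma 4.3.** *Let $\ell\to\infty$. Let $\mathcal L$ be a real symmetric kernel and $g$ a real function on $J'$. Suppose that $1/\delta$ and, for each $r$, the $C^r$ norms of $\mathcal L$ and $g$ are at most $\ell^{o(1)}$. Suppose that $Q_1=Q_0-\mathcal L\ge\ell^{-o(1)}Q_0$ on $J'$. Then*

$$\mathbb E\big[1_{J^\ell}\,e^{\mathcal L(\nu,\nu)+i\nu(g)}\big]=\det(Q_1/Q_0)^{-1/2}\Big(e^{-\frac12\langle\nu(g)^2\rangle_{Q_1}}+o(1)\Big),$$

*where the determinant and the Gaussian average refer to $[-2,2]$.*

**Proof.** For $0\le\lambda\le1$, let $\mathbb P_\lambda$ be the GUE law restricted to $J^\ell$ and tilted by $e^{\lambda\mathcal L(\nu,\nu)}$. Put $Q_\lambda=Q_0-\lambda\mathcal L$ and $\epsilon=1/100$.

*Step 1: a priori bound.* Following Maïda and Maurel-Segala (2014), spread the points so that all gaps are at least $\ell^{-3}$, and smear each over a length $\ell^{-6}$. This gives a measure $\tilde\nu$ on $J'$ with $|\tilde\nu(f)-\nu(f)|\le2\ell^{-1}\|f\|_{C^1}$. The GUE density is at most $e^{C\ell\log\ell-Q_0(\tilde\nu)}$, and $\tilde\nu(f)^2\le CQ_0(\tilde\nu)\|f\|_{C^1}^2$.

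Thus $Q_0(\tilde\nu)\le C\ell\log\ell$ with high $\mathbb P_0$-probability. It follows that the normalisation of $\mathbb P_\lambda$ is at least $\exp(-\ell^{1+o(1)})$. Since $Q_\lambda\ge\ell^{-o(1)}Q_0$, outside an event of $\mathbb P_\lambda$-probability $\exp(-\ell^{1+\epsilon})$ we have

$$|\nu(f)|\le\ell^{1/2+\epsilon}\|f\|_{C^1}\quad\text{for all }f.\tag{4.8}$$

*Step 2: boundary terms.* Given the other points, $\xi_1$ has density proportional to $p(\xi)^2e^{-\ell\xi^2/2+R(\xi)}$, where $p$ is a polynomial of degree $\ell-1$. Always $|R|\le\ell^{1+o(1)}$, and $|R|\le\ell^{1/2+2\epsilon}$ if the other points obey (4.8) up to a factor $2$.

The restricted range inequality for the Hermite weight bounds $p^2e^{-\ell\xi^2/2}$ at $\partial J$ by $\ell^Ce^{-c\ell\delta^{3/2}}$ times its integral over $[-2,2]$. So the one-point density at $\partial J$ is $O(e^{-\sqrt\ell})$. Boundary terms can be dropped below.

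*Step 3: loop equation.* Given $f$, let $\mathfrak m_f$ refer to $Q_\lambda$. By the Lax–Milgram theorem, $Q_0(\mathfrak m_f)\le\ell^{o(1)}\|f\|_{C^1}^2$. Put $\tilde f=f+2\lambda\int\mathcal L(\cdot,x)\,d\mathfrak m_f(x)$ and

$$\psi(\xi)=\frac1\pi\int_{-2}^2\frac{\tilde f(\xi)-\tilde f(x)}{\xi-x}\frac{dx}{\sqrt{4-x^2}} .$$

Then $\|\psi\|_{C^r}\le\ell^{o(1)}\|f\|_{C^{r+1}}$. The classical inversion formula gives

$$2\int\frac{\psi(\xi)-\psi(x)}{\xi-x}\,d\sigma(x)-\xi\psi(\xi)=-\tilde f(\xi)+\mathrm{const}\quad\text{on }J .$$

On $[-2,2]$ the left side is twice the logarithmic potential $\int\log|\xi-x|$ of the measure $-(\psi\sigma)'$. Hence $\mathfrak m_f=-(\psi\sigma)'$.

Integration by parts along the vector field $\psi$ now yields, for smooth $F$,

$$\mathbb E_\lambda[F\nu(f)]=\frac1\ell\,\mathbb E_\lambda\Big[\sum_j\psi(\xi_j)\partial_jF+F\,\mathcal B(\nu,\nu)\Big].\tag{4.9}$$

Here $\mathcal B(\xi,x)=\frac{\psi(\xi)-\psi(x)}{\xi-x}+2\lambda\psi(\xi)\partial_1\mathcal L(\xi,x)$.

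*Step 4: iteration.* Suppose $\mathbb E_\lambda\nu(f)^2\le M\|f\|_{C^r}^2$ for all $f$, with $M\ge1$. Expanding in a double Fourier series gives $\mathbb E_\lambda|\mathcal B(\nu,\nu)|\le CM\|\mathcal B\|_{C^{2r+4}}$. Take $F=\nu(f_1)$ in (4.9) and use (4.8). For some $r'$,

$$\big|\mathbb E_\lambda\nu(f)\nu(f_1)-\mathfrak m_f(f_1)\big|\le M\ell^{-1/2+2\epsilon}\|f\|_{C^{r'}}\|f_1\|_{C^{r'}}.$$

We start from $M=2\ell^{1+2\epsilon}$. Two iterations give $M=\ell^{7\epsilon}$, and a third gives an error $O(\ell^{-1/3})$.

Therefore $\mathbb E_\lambda\mathcal L(\nu,\nu)=\langle\mathcal L(\nu,\nu)\rangle_{Q_\lambda}+o(1)$, uniformly in $\lambda$. Integrating over $\lambda$ and using (4.7) proves the case $g=0$.

For general $g$, put $\lambda=1$, $f=g$ and $F=e^{i\theta\nu(g)}$ in (4.9). This gives $\partial_\theta\mathbb E_1F=-\theta\,\mathfrak m_g(g)\,\mathbb E_1F+o(1)$, which we integrate over $0\le\theta\le1$. ■

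### 4.4. Transport to the GUE

Assume in this subsection that $k\ge n/\log^3n$ and $\ell\to\infty$. Call a quantity *tame* if it is bounded by $C(1+1/h)^C$. By (4.3) and (4.6), tame quantities are at most $\ell^{o(1)}$.

**Lemma 4.4.** *There are a $\delta$ with $1/\delta$ tame and an odd, increasing, analytic map $T$ on $J'$ that carries $\ell\sigma$ to $\mu$. The function $L/T'$ and each derivative of $T/L$ are tame.*

**Proof.** Write $L\varrho(Lx)/\ell=\sqrt{1-x^2}\,R(x)$. Near an endpoint, (4.2) expresses $R$ symmetrically in the two local inverses of $y(u)$, so $R$ is analytic there. We claim that $R$ and $1/R$ are tame in a complex neighbourhood of $[-1,1]$ whose inverse width is tame.

For $h$ in a compact set this is clear. As $h\to\infty$, (4.3) gives $R\to2/\pi$ in a fixed neighbourhood.

As $h\to0$, we use (4.4). The critical points $\pm u_*$ of $y$ satisfy $\cosh^2(\pi u_*/h)\sim\pi^2/2h$, and locally uniformly in $v$,

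$$y(u_*+hv)+L\to v+\frac{e^{-2\pi v}-1}{2\pi}.$$

This limit has a nondegenerate critical point. At real points whose distance from $\pm u_*$ is at least $c_1h$, we have $c/h\le|y'|\le C/h^2$. Finally, $P-\chi''\ge s^{-2}+o(1)$ on the slit and $\varkappa/N\to4/s$. The claim now follows from (4.2).

Define $T$ by $\int_{T(\xi)}^L\varrho=\ell\int_\xi^2d\sigma$. Near an endpoint, each side is the $3/2$ power of the distance times a nonvanishing analytic function. So $T$ continues analytically with the stated bounds. ■

Put

$$\mathcal L(\xi,\xi')=\log\frac{2(T\xi-T\xi')}{L(\xi-\xi')}-\frac12\log\big(1+(T\xi-T\xi')^2\big).$$

Then $Q_1(\nu)=Q_{\mathsf g}(T_*\nu)$, where $Q_{\mathsf g}$ is the form with kernel $\mathsf g$. By the two Euler–Lagrange equations, $NU(T\xi)+2\ell\int\mathcal L(\xi,\cdot)\,d\sigma+\ell\xi^2/2$ is constant on $[-2,2]$. By analyticity it is constant on $J'$.

This has two consequences. First,

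$$t-\Phi(T\xi)=\ell\int_2^\xi\sqrt{x^2-4}\,dx\qquad(2\le\xi\le2+2\delta).\tag{4.10}$$

Second, after the substitution $y_j=T\xi_j$, the part of (4.1) over $T(J)^\ell$ is exactly

$$c_\ell\,e^{\mathcal F}\;\mathbb E\big[1_{J^\ell}\,e^{\mathcal L(\nu,\nu)+ia\nu(\omega\circ T)}\big].\tag{4.11}$$

The Jacobian supplies the diagonal terms of $\mathcal L$, and $\int\omega\,d\mu=0$ by symmetry. To identify the constant, evaluate both energies at $\ell\sigma$, where the GUE energy is $3\ell^2/4$, and use the Gaussian Selberg integral.

*Positivity.* Let $\nu$ have mass zero and be carried by $[-L',L']$. Then

$$Q_{\mathsf g}(\nu)=\int_0^\infty\frac{1-e^{-p}}p|\hat\nu(p)|^2dp,\qquad Q_0(\nu)=\int_0^\infty\frac{|\hat\nu(p)|^2}p\,dp .$$

Since $|\hat\nu(p)|^2\le Cp^2L'^2Q_0(\nu)$, the frequencies $p\le c/L'$ carry at most half of $Q_0$. Hence $Q_{\mathsf g}\ge cQ_0/(1+L')$.

Also, $Q_0$ is equivalent to the dual of the seminorm $\iint\big(\frac{f(x)-f(x')}{x-x'}\big)^2$. This gives $Q_0(T_*\nu)\ge c(\min T'/\max T')^2Q_0(\nu)$. So Lemma 4.3 applies to (4.11).

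**Lemma 4.5.** *Configurations with a point outside $T(J)$ contribute $o(\bar Z_\ell)$ to (4.1).*

**Proof.** Given the other points, the density of $y_1$ in $\bar Z_\ell$ is proportional to $F=e^{NU}|\mathsf B|^2$, where $\mathsf B$ is a Blaschke product of degree $\ell-1$.

The function $v=2\log|\mathsf B|+2\int\mathsf g\,d\mu$ is subharmonic off the slit and vanishes on $\mathbb R$. Its integral against the Green equilibrium measure of the slit is positive, because $\ell-1<\ell$. So its maximum is attained at a point $y_0$ of the slit. On the line $v=\log F-\Phi$, whence

$$F(y)\le e^{\Phi(y)-t}F(y_0).$$

The Lipschitz constant of $\int\mathsf g\,d\mu$ is at most $\ell^{1+o(1)}/L$. So $v\le v(y_0)$ gives $|\mathsf B|\le C|\mathsf B(y_0)|$ in the disc of radius $L/\ell^2$ about $y_0$. On its real diameter $NU$ varies by $O(1)$. Cauchy's estimate then gives $\int F\ge cL\ell^{-2}F(y_0)$.

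It remains to show that the integral of $e^{\Phi-t}$ over $[-n,n]\setminus T(J)$ is at most $Le^{-\sqrt\ell}$. By (4.10) and monotonicity, $t-\Phi\ge c\ell\delta^{3/2}$ on this set. That suffices if $L$ is bounded below, since then $\ell\ge cn$.

If $L$ is small, then $\ell\asymp NL^2$. For $CL\le y\le1$ we have $\Phi'(y)\le NU'(y)+4\ell/y\le-cNy$. So $t-\Phi\ge cN\min(y^2,1)$ for $|y|\ge2CL$, which completes the estimate. ■

### 4.5. Evaluation of the Gaussian factors

**Lemma 4.6.** *We have*

$$\det(Q_1/Q_0)^{-1/2}=\left(\frac2{\vartheta_1'(0)}\right)^{1/3}\left(\frac{\ell|\chi''|^3}{N\chi'''\sqrt\Theta}\right)^{1/12},$$

$$\langle\nu(\omega)^2\rangle_{Q_{\mathsf g}}=-\frac12\log\Big(1-\frac{(1-\tau)\ell}N\Big).$$

**Proof.** Let $Q_T(\nu)=Q_0(T_*\nu)$, and let $\Delta(L)=\det(Q_{\mathsf g}/Q_0)$ on $[-L,L]$. The determinant we need is $\det(Q_T/Q_0)\,\Delta(L)$.

*The first factor.* Interpolate linearly between the identity and $2T/L$, with velocity field $\psi$ satisfying $\psi(\pm2)=0$. Put $W(x)=\int d\nu(x')/(x-x')$. The GUE covariance is $\langle W(x)^2\rangle_{Q_0}=(x^2-4)^{-2}$. By (4.7), the derivative of $\log\det^{-1/2}$ along the interpolation is

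$$\frac1{2\pi i}\oint\psi\,\langle W^2\rangle\,dx=\frac{\psi'(2)+\psi'(-2)}{16}.$$

Hence $\det(Q_T/Q_0)^{-1/2}=(2T'(2)/L)^{1/8}$.

Let $y_j$ be the $j$th derivative of $y(u)$ at its maximum $L$. The differential equation of $\wp$ gives $y_2^2=\Theta$. Near $L$, (4.2) gives $\varrho(y)\sim\varkappa\sqrt{2|y_2|(L-y)}/(\pi\chi''^2)$. Comparing with the semicircle,

$$T'(2)^{3/2}=\frac{\ell|\chi''|^3}{2N\chi'''\sqrt{2|y_2|}}.\tag{4.12}$$

*The second factor.* The potential $\int\mathsf g\,d\nu$ has covariance $\frac12(\mathsf g-\mathsf g^\circ)$, where $\mathsf g^\circ=\log|\vartheta_1(u-\bar u')/\vartheta_1(u-u')|$. Indeed, $\mathsf g^\circ$ is the Green function that is constant on the slit and has no flux through it.

Differentiate in both arguments and let the points merge. For $\mathcal J=W(y)-W(y+i)$ this gives

$$\langle\mathcal J^2\rangle=\frac{c_0-\frac16\{y,u\}}{y'(u)^2},\qquad c_0=-\frac{\vartheta_1'''(0)}{3\vartheta_1'(0)},$$

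where $\{y,u\}$ is the Schwarzian derivative. Rescaling the slit and using (4.7),

$$L\,\partial_L\log\Delta^{-1/2}=-\Big\langle\iint\frac{(y-y')^2\,d\nu\,d\nu}{1+(y-y')^2}\Big\rangle=\mathrm{Re}\,\frac1{2\pi i}\oint y\,\langle\mathcal J^2\rangle\,dy .$$

In the variable $u$, the last integrand is real on the real axis. So the right side is half the sum of its residues at the two critical points. These residues are equal, and expanding at one of them gives

$$L\,\partial_L\log\Delta^{-1/2}=\frac18+\frac L{y_2}\Big[c_0-\frac1{24}\Big(\frac{y_4}{y_2}-\frac{y_3^2}{y_2^2}\Big)\Big].$$

The heat equation $4\partial_h\vartheta=\vartheta''$ implies $\partial_hy=\frac14y''-yy'$. Therefore

$$\frac{dL}{dh}=\frac{y_2}4,\qquad\frac{d\log|y_2|}{dh}=\frac14\Big(\frac{y_4}{y_2}-\frac{y_3^2}{y_2^2}\Big),\qquad\frac{d\log\vartheta_1'(0)}{dh}=-\frac34c_0 .$$

We can now integrate in $h$. Since $\Delta\to1$ as $h\to\infty$, (4.3) fixes the constant:

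$$\Delta^{-1/2}=(L/2)^{1/8}\,(|y_2|/8)^{-1/24}\,(2/\vartheta_1'(0))^{1/3}.$$

Together with (4.12), this proves the first formula.

*The variance.* The function $H=\log[(P-\chi'')/(z^2-z_0^2)]$ is holomorphic in the slit half-plane. It is real on $\mathbb R$, tends to $\log4$ at infinity, and has imaginary part $\omega$ on the slit. So $\mathrm{Im}\,H$ is twice the Green potential of $\mathfrak m_\omega$, and

$$H(z)-\log4=2i\int\log\frac{z-\bar z'}{z-z'}\,d\mathfrak m_\omega(z').$$

The real part at $z=z_0$ reads $H(z_0)-\log4=-2\mathfrak m_\omega(\omega)$. By (1.3), $e^{H(z_0)}/4=\chi'''/(2\chi'|\chi''|)=1-(1-\tau)\ell/N$. ■

### 4.6. Proof of (II) for $k\ge n/\log^3n$

Passing to subsequences, we may assume that $\ell\to\infty$ or that $\ell$ is fixed.

If $\ell\to\infty$, combine (4.11) with Lemmas 4.3, 4.5 and 4.6, and use $a^2=1/4$. We find that $p_{n,n}Z_\ell$ is asymptotic to the right side of (1.5). The same holds for $\bar Z_\ell$ without the last factor, which is bounded away from zero.

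If $\ell$ is fixed, Laplace's method at $y=0$ shows that $Z_\ell$ and $\bar Z_\ell$ are asymptotic to the right side of (1.8). By (4.3), the product of the last three factors in (1.5) tends to $1$, and $\mu$ is asymptotically semicircular. The latter fact gives

$$\mathcal F=N\ell U(0)-\frac{\ell^2}2\log\frac{N|U''(0)|}\ell-\frac{3\ell^2}4+o(1).$$

So (1.5) and (1.8) agree.

In both cases $\log\bar Z_\ell=\mathcal F+O(\log^3n)$, and $\partial\mathcal F/\partial\ell=t\ge cn/\log^6n$. Hence $\bar Z_{\ell-1}/\bar Z_\ell\le e^{-\sqrt n}$. By log-concavity, the error in Lemma 4.1 is $o(\bar Z_\ell)$. ■

## 5. Few and moderately many real eigenvalues

### 5.1. A Szegő theorem for growing symbols

Let $1\le t\le n/\log^3n$ and $\Lambda=t^{3/2}n^{-1/2}$. Call $f$ *admissible* if it is real on $\mathbb R_+$, vanishes at $+\infty$, and is analytic with $|f'(x)|\le Ct^2/(t+|x|)^2$ in the region

$$\Pi=\{\mathrm{dist}(x,\mathbb R_+)<c\}\cup\{|x|>Ct,\ |\arg x|<\pi/4\}.$$

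For $r>0$, put $f_j=\frac1\pi\int_0^\pi f(r\sin^2\frac\theta2)\cos j\theta\,d\theta$ and

$$\Psi_r[f]=\frac{N^2}4\log\frac r{2N}+\frac{3N^2}8+\frac N2\Big(f_0-\frac r2\Big)+\frac12\Big(f_1+\frac r4\Big)^2+\frac12\sum_{j\ge2}jf_j^2 .$$

Since $r\partial_r$ acts on $f(r\sin^2\frac\theta2)$ as $\tan\frac\theta2\,\partial_\theta$, we have

$$r\partial_rf_0=2\sum_{j\ge1}(-1)^jjf_j,\qquad(-1)^ir\partial_rf_i=(-1)^iif_i+2\sum_{j>i}(-1)^jjf_j .$$

It follows that

$$r\partial_r\,\frac12\sum_{j\ge1}jf_j^2=\frac14(r\partial_rf_0)^2,\qquad r\partial_r\Psi_r=\frac14e(r)^2,\tag{5.1}$$

where $e(r)=N-r/2+r\partial_rf_0$.

**Proposition 5.1.** *If $f$ is admissible, $r\sim2N$ and $e(r)=o(n^{1/3})$, then*

$$\mathbb E_L\prod_je^{f(x_j)}=\exp\Big(\Psi_r[f]-\frac a2f(0)+o(1)\Big).$$

**Proof.** Both $r\partial_rf_0$ and $(r\partial_r)^2f_0$ are $O(\Lambda)=o(n)$; for the second, integrate by parts on $\theta<\pi/2$. So $e'(r)\to-\frac12$. By (5.1) we may assume $e(r)=a$, and then $r=4m+O(\Lambda)$.

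Put $x=rX$ and $F(X)=f(rX)+(4m-r)X$. The average equals $(r/4m)^{m(m+a)}$ times the ratio of the partition functions, at $\lambda=1$ and $\lambda=0$, of the weights $X^ae^{-4mX+\lambda F(X)}$.

*The equilibrium measure.* Write $X=\sin^2\frac\theta2$, and let $F_j$ be the cosine coefficients of $F$. The condition $e(r)=a$ says that $\int_0^\pi XF'(X)\,d\theta=0$. So the solution of the Euler–Lagrange equation on $[0,1]$ with mass $m$ is

$$d\mu_\lambda=\Big[m(1+\cos\theta)+\lambda\sum_{j\ge1}jF_j\cos j\theta\Big]\frac{d\theta}\pi=\sqrt{\frac{1-X}X}\,H(X)\frac{dX}\pi,$$

$$H(X)=2m-\frac\lambda{2\pi}\int_0^\pi\frac{XF'(X)-YF'(Y)}{X-Y}\,d\theta',\qquad Y=\sin^2\frac{\theta'}2 .$$

For $x$ in a slightly smaller region than $\Pi$ and $x'\ge0$, admissibility gives

$$\Big|\frac{xf'(x)-x'f'(x')}{x-x'}\Big|\le\frac{Ct}{t+x'}+\frac{C|x|\,1_{|x|\le2Ct}}{1+|x-x'|}.$$

Hence $H=2m+O(\sqrt{nt}\log n)=2m(1+o(1))$ there, uniformly in $\lambda$.

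*The Riemann–Hilbert problem.* Let $\mathsf Y$ be the matrix of Fokas, Its and Kitaev (1992) for our weight and degree $m$. We use the identity (Strahov and Fyodorov 2003)

$$\mathbb E\prod_j\frac{X_j-\xi_1}{X_j-\xi_2}=\big[\mathsf Y(\xi_2)^{-1}\mathsf Y(\xi_1)\big]_{11},\tag{5.2}$$

and the steepest descent method of Deift *et al* (1999); see Vanlessen (2007) for Laguerre weights. Put

$$g(X)=\int\log(X-Y)\,d\mu_\lambda(Y),\qquad\varphi(X)=\int_1^X\sqrt{\frac{Y-1}Y}\,H(Y)\,dY .$$

With $\upsilon=(1-1/X)^{1/4}$ and $D=(1+\upsilon^2)^{-a}$, the outer parametrix is

$$M=2^{-a\sigma_3}M_0D^{-\sigma_3},\qquad M_0=\frac12\begin{pmatrix}\upsilon+\upsilon^{-1}&-i(\upsilon-\upsilon^{-1})\\ i(\upsilon-\upsilon^{-1})&\upsilon+\upsilon^{-1}\end{pmatrix}.$$

For the lens we take one loop. It follows $X=\sin^2\frac{\theta+id}2$ for $|\theta|\le\pi/2$, with $d=c'/\sqrt{nt}$, and then runs into the disc $|X-1|\le\frac14$. For small $c'$, its image under $x=rX$ lies in $\Pi$. Outside the disc, define $R$ by

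$$\mathsf Y=e^{c_\lambda\sigma_3/2}\,R\,M\,\mathsf L\,e^{(g-c_\lambda/2)\sigma_3}.\tag{5.3}$$

Here $c_\lambda$ is the Lagrange multiplier. The matrix $\mathsf L$ is the identity outside the loop. Inside, it is lower unitriangular with entry $\pm X^{-a}e^{2\varphi}$ for $\pm\mathrm{Im}\,X>0$.

Since $a=\pm\frac12$, this entry is analytic across the negative axis. So $R$ has an isolated singularity at $0$. The bounds on $\mathsf Y$ and $M$ give $R=O(|X|^{-1/2})$, so the singularity is removable.

In the disc we use the Airy parametrix. It matches to $O(1/m)$, since $H/2m\to1$ there. On the loop, $\mathrm{Re}\,\varphi\le-c\sqrt{n/t}\le-c\log^{3/2}n$, so the jump differs from the identity by less than any power of $n$. On $X>\frac54$ we have $\varphi\ge cmX$.

Small-norm theory therefore gives $R=1+O(1/m)$. It also gives $R'=O\big(m^{-1}(1+|X|)^{-2}\big)$ on a contour $\Gamma$ that follows $X=\sin^2\frac{\theta+2id}2$ for $|\theta|\le\pi/2$, passes outside the disc, and leaves along two rays in $\Pi/r$.

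*Integration.* Differentiating (5.2) and inserting (5.3), we find on $\Gamma$

$$\mathbb E\sum_j\frac1{X-X_j}=g'(X)+\frac a2\Big(\frac1{\sqrt{X(X-1)}}-\frac1X\Big)+O\Big(\frac1{m|X|^{1/2}(1+|X|)^{3/2}}\Big).$$

Integrate this against $f(rX)$ along $\Gamma$, and read off $\mathbb E\sum X_j$ from the expansion at infinity. The result is

$$\mathbb E\sum_jF(X_j)=m(F_0+F_1)+\lambda\sum_{j\ge1}jF_j^2+\frac a2\big(F_0-f(0)\big)+O(\Lambda/m).$$

Now integrate over $\lambda$ and add $m(m+a)\log(r/4m)$. Since $F_0=f_0+2m-r/2$, $F_1=f_1-m+r/4$ and $N=2m+a$, the sum is $\Psi_r[f]-\frac a2f(0)+o(1)$. ■

### 5.2. The generating function

**Proposition 5.2.** *If $z\ge c/n$ and $t=\max(1,\log z)=o(n^{1/3})$, then*

$$\mathbb Ez^{\mathcal N/2}=e^{S(\log z)}\Big(1+(-1)^ne^{-2\sqrt{2nz/s}}+o(1)\Big).$$

**Proof.** Put $f(x)=\log(1+(z-1)e^{-sx})$. We first evaluate

$$\Psi_{2N}[f]=\frac1{2\pi}\int_0^{2N}f(x)\sqrt{\frac{2N-x}x}\,dx+\frac12\sum_{j\ge1}jf_j^2 .$$

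Expanding the square root to two terms gives the polylogarithms in $S$, with error $O(t^{7/2}n^{-3/2})=o(1)$.

For every $z>0$ we have $|xf'(x)|\le Ct^2/(t+x)$ on $\mathbb R_+$. By (5.1), the sum therefore differs by $O(t^3/n)$ from its limit as $r\to\infty$. That limit is a limit of Riemann sums and equals $B(\log z)-\frac14\log z$. So

$$\tfrac14\log z+\Psi_{2N}[f]=S(\log z)+o(1).$$

For $z\ge\frac12$, the function $f$ is admissible and $e(2N)=o(1)$. Propositions 3.1 and 5.1 then finish the proof.

For $z<\frac12$, let $\beta=-s^{-1}\log(1-z)$ and $\kappa(x)=\log\frac{x+\beta}{x+1}$. Then $f-\kappa$ is admissible with $t=1$. We apply Proposition 5.1 to $f-\kappa$. The remaining factor is (5.2) at $\lambda=1$, with $\xi_1=-\beta/r$ and $\xi_2=-1/r$.

The point $\xi_2$ lies outside the loop. In (5.3) we may replace $R$ by $1$, because $M_0(\xi_1)=O(n^{1/2})$ and $M_0(\xi_2)=O(n^{1/4})$.

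Write $\upsilon_i=\upsilon(\xi_i)$. The cosine series of $\kappa$ has geometric terms, and summing them gives

$$e^{g(\xi_1)-g(\xi_2)}\,\frac{D(\xi_2)}{D(\xi_1)}\,\frac{\upsilon_1^2+\upsilon_2^2}{2\upsilon_1\upsilon_2}=\exp\Big(\int\kappa\,d\mu_1+\frac a2\big(\kappa_0-\kappa(0)\big)+\frac12\sum_{j\ge1}j\kappa_j^2\Big).$$

The left side is the contribution to (5.2) of the diagonal of $\mathsf L$. The exponent on the right equals $\Psi_r[f]-\Psi_r[f-\kappa]-\frac a2\kappa(0)$.

If $\xi_1$ lies inside the loop, the off-diagonal entry of $\mathsf L$ adds the relative term

$$-ie^{-i\pi a}\,\frac{\upsilon_1^2-\upsilon_2^2}{\upsilon_1^2+\upsilon_2^2}\,D(\xi_1)^2|\xi_1|^{-a}e^{2\varphi(\xi_1)}=(-1)^ne^{-2\sqrt{2nz/s}}+o(1).$$

To check this equality, consider $nz$ bounded and $nz\to\infty$ separately. In the latter case, which includes every $\xi_1$ outside the loop, both sides tend to zero.

Finally $r=2N+O(1)$, so $\Psi_r[f]=\Psi_{2N}[f]+o(1)$ by (5.1). ■

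### 5.3. Proof of (I)

Let $K(u)=\log\mathbb Ee^{u\mathcal N/2}$.

**Lemma 5.3.** *Suppose that $\sigma\to\infty$ and that, for each real $v$,*

$$K(u+v/\sigma)-K(u)-\frac{kv}{2\sigma}\to\frac{v^2}2 .$$

*Then $p_{n,k}\sim e^{K(u)-ku/2}/(\sigma\sqrt{2\pi})$.*

**Proof.** Tilt the law of $\mathcal N$ by $e^{u\mathcal N/2}$. By (3.1), $\mathcal N/2$ is then a constant plus a sum of independent Bernoulli variables. The hypothesis shows that its mean is $k/2+o(\sigma)$ and its variance is $\sigma^2(1+o(1))$.

For such sums, the point probabilities differ from the Gaussian density by $O(\sigma^{-2})$ (Pitman 1997, equation (25)). Undoing the tilt gives the claim. ■

We next estimate the derivatives of $S$. The function

$$S_0(u)=-\mathrm{Li}_{3/2}(1-e^u)=\frac2{\sqrt\pi}\int_0^\infty\log\big(1+(e^u-1)e^{-y^2}\big)dy$$

satisfies $|S_0'''|\le S_0''$. For $u\le1$ we have $S_0'\asymp S_0''\asymp e^{u/2}$. For $u\ge1$ we have $S_0'\asymp u^{1/2}$ and $S_0''\asymp u^{-1/2}$. The term with $\mathrm{Li}_{5/2}$ changes these derivatives by a relative amount $O((1+\max(u,0))/n)$.

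For $u<\log2$, expanding the logarithm gives

$$B(u)=\frac1{4\pi}\sum_{j\ge1}\frac{(1-e^u)^j}j\left(\sum_{i=1}^{j-1}\frac1{\sqrt{i(j-i)}}-\pi\right).$$

The bracket is $O(j^{-1/2})$. Thus $B(-\infty)=B_0$, and $B'$ and $B''$ are $O(e^{u/2})$ for $u\le0$.

For $u\ge0$, the integral in $B$ is a multiple of the squared $H^{1/2}$ seminorm of $\log(1+(e^u-1)e^{-y^2})$. The inequality $\|f\|_{H^{1/2}}^2\le C\|f\|_2\|f'\|_2$ bounds the seminorms of this function and of its first two $u$-derivatives by $C(1+u)$, $C(1+u)^{1/4}$ and $C$ respectively. So $B'=O((1+u)^{5/4})$ and $B''=O(1+u)$.

Consequently, for $j=1,2$ and $\max(u,0)=o(n^{1/3})$,

$$S^{(j)}(u)\sim\sqrt{\frac N{2\pi s}}\;S_0^{(j)}(u).$$

If $1\le k=o(n^{2/3})$, the smallest solution of $S'(u)=k/2$ lies in this range, and $S''(u)\asymp\min(k,n/k)$.

If $k\to\infty$, then $ne^u\to\infty$, and Proposition 5.2 gives $K=S+o(1)$ near $u$. Lemma 5.3 with $\sigma^2=S''(u)$ proves (1.1).

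For fixed $k$, put $z=sv^2/2n$ with $v>0$. Since $\mathrm{Li}_{3/2}(1-z)=\zeta(3/2)-2\sqrt{\pi z}+O(z)$, we have $S(\log z)=S(-\infty)+v+o(1)$. Along either parity of $n$,

$$e^{-S(-\infty)}\sum_kp_{n,k}\Big(\frac s{2n}\Big)^{k/2}v^k\to e^v+(-1)^ne^{-v}.$$

The coefficients are nonnegative, so they converge by Vitali's theorem. This is (1.2). For $k\ge1$ it agrees with (1.1), because there $v\to k$ and $S''\to k/4$. ■

### 5.4. Proof of (II) for $n^{3/5}\ll k\le n/\log^2n$

Let $n^{1/5}\ll t\le n/\log^3n$ and $f(x)=\log(1+e^{t-sx})$. Split $f=f^\circ+f^1$, where

$$f^\circ=\max(t-sx,0),\qquad f^1=\log\big(1+e^{-|t-sx|}\big).$$

Define $r$ and $\phi$ by $r=2N/\mathsf D$ and $t=sr\sin^2\frac\phi2$, with $\mathsf A$ and $\mathsf D$ the functions of $\phi$ in (4.5).

Since $r\partial_rf_0^\circ=-sr(\phi-\sin\phi)/2\pi$, we have $e(r)=0$ for $f^\circ$ and $e(r)=o(1)$ for $f$. Replacing $z=1+e^t$ by $e^t$ changes $K$ by $O(ne^{-t})$. So Proposition 5.1 gives

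$$K(t)=\frac t4+\Psi^\circ(t)+\int f^1d\mu^\circ+\frac12\sum_{j\ge1}j(f_j^1)^2+o(1).\tag{5.4}$$

Here $\Psi^\circ(t)=\Psi_r[f^\circ]$, and

$$\begin{aligned}d\mu^\circ&=\Big[\frac N2+\frac r4\cos\theta+\sum_{j\ge1}jf_j^\circ\cos j\theta\Big]\frac{d\theta}\pi\\&=\frac r{4\pi}\left[\mathsf A(1+\cos\theta)+\frac s\pi\sin\theta\,\log\left|\frac{\sin\frac{\theta-\phi}2}{\sin\frac{\theta+\phi}2}\right|\right]d\theta .\end{aligned}$$

The series is summed using $jf_j^\circ=\frac{sr}{2\pi}\int_0^\phi\sin\theta'\sin j\theta'\,d\theta'$.

*The leading term.* Identity (5.1) extends to $f^\circ$ by approximation, so the variation of $r$ does not contribute to $d\Psi^\circ/dt$. Hence

$$\frac{d\Psi^\circ}{dt}=\mu^\circ(\theta<\phi)=\frac r{4\pi}\Big(\phi+\sin\phi+\frac{s\phi^2}\pi\Big)=\frac N{2s}\Big(\frac{\mathsf A^2}{\mathsf D}-1\Big).$$

Choose $t$ so that this equals $N/2-\ell=k/2-\frac14$. These are exactly the relations (4.5), and $t\asymp k^2/n$ lies in our range.

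Regard $\Psi^\circ(t)-(N/2-\ell)t$ and $\mathcal F-\frac{N^2}4\log(1+s)$ as functions of real $\ell$. Both have derivative $t$, up to $O(ne^{-c/h})$. Both vanish as $\ell\to N/2$, by (4.6). Since $1/h\ge c\log^2n$, they differ by $o(1)$. Moreover,

$$\sigma^2:=\frac{d^2\Psi^\circ}{dt^2}\sim\frac1{2h}\asymp\sqrt{n/t}.$$

*The corrections.* The function $f^1$ is even about $x=t/s$, decays exponentially, and has integral $\pi^2/6s$. In the variable $x$, the density of $\mu^\circ$ is

$$\frac{\mathsf A}{2\pi}\sqrt{\frac{r-x}x}+\frac s{2\pi^2}\log\frac{|x-t/s|}{r\sin^2\frac{\theta+\phi}2}.$$

Near $x=t/s$, the first term has second derivative $O(n^{1/2}t^{-5/2})=o(1)$, and $r\sin^2\frac{\theta+\phi}2\sim4t/s$.

The sum in (5.4) is a multiple of the squared $H^{1/2}$ seminorm in $\theta$. This seminorm is scale invariant, and $f^1$ is a fixed profile on a $\theta$-scale $o(\phi)$. So the sum tends to a constant. The two correction terms together are therefore

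$$\frac{\pi\mathsf A}{12s}\cot\frac\phi2-\frac1{12}\log t+\mathrm{const}+o(1).$$

By (4.5), the first term is $\pi^2/12h+o(1)$. The $t$-derivative of the explicit terms is $O(n^{1/2}t^{-3/2})=o(\sigma)$. So Lemma 5.3 applies and gives

$$p_{n,k}\sim C_1\sqrt h\;t^{-1/12}\,e^{\pi^2/12h}\,e^{\mathcal F}(1+s)^{-N^2/4},\tag{5.5}$$

where $C_1$ is independent of $n$ and $k$.

*Matching.* As $h\to0$, we have

$$\Big(\frac2{\vartheta_1'(0)}\Big)^{1/3}\sim\sqrt{\frac h\pi}\,e^{\pi^2/12h},\qquad\sqrt\Theta\sim\frac{2\pi}{h^2},\qquad|\chi''|\sim\frac{\pi^2}{h^2},\qquad\frac{\chi'''}{|\chi''|}\to\frac2s .$$

Also $c_\ell\sim e^{\zeta'(-1)}\ell^{-1/12}$. With (4.6), the right side of (1.5) is therefore asymptotic to (5.5) with some constant $C_2$ in place of $C_1$.

For $k\sim n/(2\log^2n)$, both (5.5) and Section 4.6 apply. Hence $C_1=C_2$, and (II) is proved. ■

It remains to collect (III). Equation (1.7) follows from (1.4) and (1.5), and (1.8) was obtained in Section 4.6. For (1.6), use (1.1) with $S_0(u)\sim4u^{3/2}/(3\sqrt\pi)$ when $k\le n^{5/8}$. For larger $k$, integrate $\partial\mathcal F/\partial\ell=t\sim\pi^2sk^2/8n$.

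## 6. Conclusions and open problems

For every fixed $\tau$, the probability $p_{n,k}$ is now known up to a factor $1+o(1)$ over the entire range of $k$. This answers the asymptotic question of Akemann and Kanzieper in each of their three regimes and in all regimes between them. The following problems are not settled here.

**(I) Error Terms.** We prove no rate for the $o(1)$. The convergence appears to be fast: for $n=12$ and $k=8,10$, formula (1.5) is within one per cent of the exact values tabulated by Akemann and Kanzieper.

**(II) Weak Asymmetry.** Proposition 3.1 holds for every $\tau\in(-1,1)$, but our estimates are not uniform as $\tau\to1$.

**(III) The Conditioned Spectrum.** Equation (1.7) evaluates the minimal energy of García del Molino *et al*. It does not identify their two-dimensional minimiser, since the measure of Section 4.2 belongs to an auxiliary gas. It would be interesting to construct that minimiser from the same elliptic curve.

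## References

Akemann G 1996 *Nucl. Phys.* B **482** 403

Akemann G, Byun S-S and Lee Y-W 2025 The probability of almost all eigenvalues being real for the elliptic real Ginibre ensemble, arXiv:2503.18310

Akemann G and Kanzieper E 2007 Integrable structure of Ginibre's ensemble of real random matrices and a Pfaffian integration theorem, arXiv:math-ph/0703019

Basor E L, Chen Y and Widom H 2001 Determinants of Hankel matrices, arXiv:math/0006070

Bekerman F, Figalli A and Guionnet A 2015 *Commun. Math. Phys.* **338** 589

Byun S-S, Jalowy J, Lee Y-W and Schehr G 2025 Moderate-to-large deviation asymptotics for real eigenvalues of the elliptic Ginibre matrices, arXiv:2511.09191

Byun S-S, Molag L and Simm N 2025 *Electron. J. Probab.* **30** no 44

Charlier C and Gharakhloo R 2021 Asymptotics of Hankel determinants with a Laguerre-type or Jacobi-type potential and Fisher–Hartwig singularities, arXiv:1902.08162

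Deift P, Kriecherbauer T, McLaughlin K T-R, Venakides S and Zhou X 1999 *Commun. Pure Appl. Math.* **52** 1335

Derrida B and Zeitak R 1996 *Phys. Rev.* E **54** 2513

Edelman A 1997 *J. Multivariate Anal.* **60** 203

Fokas A S, Its A R and Kitaev A V 1992 *Commun. Math. Phys.* **147** 395

Forrester P J 2015 *J. Phys.* A **48** 324001

Forrester P J 2023 Local central limit theorem for real eigenvalue fluctuations of elliptic GinOE matrices, arXiv:2305.09124

Forrester P J 2025 Asymptotics of the real eigenvalue distribution for the real spherical ensemble, arXiv:2508.04139

Forrester P J and Nagao T 2008 *J. Phys.* A **41** 375003

García del Molino L C, Pakdaman K, Touboul J and Wainrib G 2016 The real Ginibre ensemble with $k=O(n)$ real eigenvalues, arXiv:1501.03120

Johansson K 1998 *Duke Math. J.* **91** 151

Kanzieper E, Poplavskyi M, Timm C, Tribe R and Zaboronski O 2016 *Ann. Appl. Probab.* **26** 2733

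Kazakov V, Kostov I and Nekrasov N 1999 *Nucl. Phys.* B **557** 413

Lehmann N and Sommers H-J 1991 *Phys. Rev. Lett.* **67** 941

Maïda M and Maurel-Segala É 2014 *Probab. Theory Relat. Fields* **159** 329

Pitman J 1997 *J. Combin. Theory* A **77** 279

Shcherbina M 2014 *J. Math. Phys.* **55** 043504

Sinclair C D 2007 Averages over Ginibre's ensemble of random real matrices, arXiv:math-ph/0605006

Strahov E and Fyodorov Y V 2003 *Commun. Math. Phys.* **241** 343

Vanlessen M 2007 *Constr. Approx.* **25** 125
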